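\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Matricial distance zero]{A short proof of the distance zero theorem
for matricial quantum Gromov-Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kerr showed that two Lip-normed operator systems are at complete distance
zero exactly when there is a Lip-norm-preserving unital complete order
isomorphism between them, and proved a parallel statement for each of his
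$n$-distances. We give a short proof of both statements. It rests on one
inequality between matrix norms, which allows the graph of the isomorphism
to be written down directly as a set of limits along an ultrafilter.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's quantum Gromov-Hausdorff distance \cite{GHDQMS} compares two
compact quantum metric spaces through their state spaces. It vanishes
precisely when they are isometrically isomorphic as order-unit spaces, and so
it cannot distinguish a $C^*$-algebra from its opposite. Kerr \cite{Kerr}
remedied this by comparing the spaces of unital completely positive maps into
$M_n$, either for one $n$ (the $n$-distance) or for all $n$ at once (the
complete distance). The central theorem of his paper says that the
$n$-distance vanishes if and only if there is a unital $n$-order isomorphism
preserving the Lip-norms, and that the complete distance vanishes if and only
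if there is such a complete order isomorphism. (This is Theorem~4.10 in the
published version and Theorem~4.11 in the preprint of July 2002.) Our purpose
is to give a short proof of this theorem. The completeness and precompactness
theorems of \cite{Kerr} are separate matters which we do not treat.

We know of two earlier proofs. Kerr extends the Lip-norms to matrices, and
uses diagonal arguments to build an order isomorphism
$M_m \otimes X\to M_m \otimes Y$ for each $m$. He constructs the inverses
separately, and finally checks that all of these isomorphisms are
amplifications of one map. Kerr and Li \cite[Thms.\ 3.4 and 3.7]{KL} gave a
second proof for complete distance. They first use Arveson's extension
theorem to identify complete distance with a distance defined by embeddings
into a third operator system. They then glue a sequence of such embeddings
together by means of amalgamated sums and an inductive limit, and apply the
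Arzel\`a-Ascoli theorem as in \cite[Thm.\ 3.15]{Li}.

The proof given here stays inside $X_\sa \oplus Y_\sa$ and handles all of the
distances at once. After recalling the setting in Section~\ref{S-Lip}, we
show in Section~\ref{S-norms} that if the $n$th matrix state spaces are
close, then pairs $(x_j ,y_j )$ of bounded Lip-norm give nearly equal norms
to $\sum a_j \otimes x_j$ and $\sum a_j \otimes y_j$, for self-adjoint
matrices $a_j$ of size at most $n$ (Lemma~\ref{L-norms}). When the distance
is zero, the limits of such pairs form a linear space on which these norms
are exactly equal, and this space is the graph of the isomorphism
(Section~\ref{S-zero}). Because the graph is defined symmetrically in $X$ and
$Y$ and without reference to a matrix size, there is no inverse to construct
and no compatibility to check. The only result we quote for this direction is
Rieffel's compactness criterion for Lip-norms.

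The ingredients have precedents, and what we offer is their combination.
Finding the image of an element among its partners of small Lip-norm, with
the help of compactness, is Kerr's idea; it reappears in the target sets of
Latr\'emoli\`ere \cite[Sect.\ 5]{Lat}. Ultrafilter limits of sequences of
bounded Lip-norm were used by Guido and Isola \cite{GI} to study
completeness. The compression argument in Lemma~\ref{L-norms} is standard
(compare \cite[Lemma 3.6]{KL}). That lemma is a quantitative instance of the
principle, going back to Arveson \cite{Arv}, that matrix ranges determine the
norms of linear matrix polynomials; see \cite{GS} for related continuity
results.

\section{Lip-normed operator systems}\label{S-Lip}

Our conventions are those of \cite{Kerr}. Operator systems are norm closed,
$X_\sa$ is the self-adjoint part of $X$, and $UCP_n (X)$ is the set of unital
completely positive maps from $X$ to $M_n$. A unital linear bijection
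$\Phi : X\to Y$ is a {\em unital $n$-order isomorphism} if
$\id_m \otimes\Phi$ and its inverse are positive for all $m\leq n$, and a
{\em unital complete order isomorphism} if this holds for all $m$.

Let $L$ be a semi-norm defined on a real subspace $\cD (L)$ of $X_\sa$
containing $1$, and write $\cD_t (L) = \{ x\in\cD (L) : L(x)\leq t \}$. One
calls $L$ a {\em Lip-norm} if its kernel is $\mathbb{R}1$ and the metric
$(\mu ,\nu )\mapsto\sup_{x\in\cD_1 (L)} |\mu (x) - \nu (x)|$ gives the
weak$^*$ topology on the state space of the order-unit space $\cD (L)$. We
will work with the following equivalent form of this condition, due to
Rieffel.

\begin{proposition}[{\cite[Prop.\ 1.6 and Thm.\ 1.9]{MSACG},
\cite[Thm.\ 4.5]{GHDQMS}}]\label{P-Rieffel}
A semi-norm $L$ as above with kernel $\mathbb{R}1$ is a Lip-norm if and only
if
\begin{enumerate}
\item[(a)] there is a $C>0$ such that every element of $\cD_1 (L)$ is within
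norm distance $C$ of $\mathbb{R}1$, and
\item[(b)] the set $\{ x\in\cD_1 (L) : \| x \| \leq 1 \}$ is totally bounded
in norm.
\end{enumerate}
\end{proposition}

\begin{definition}
The pair $(X,L)$ is a {\em Lip-normed operator system} if $L$ is a Lip-norm,
$\cD (L)$ is dense in $X_\sa$, and $L$ is {\em closed}, meaning that
$\cD_1 (L)$ is closed in $X_\sa$. A unital order isomorphism $\Phi$ between
Lip-normed operator systems $(X,L_X )$ and $(Y,L_Y )$ is
{\em bi-Lip-isometric} if it maps $\cD (L_X )$ onto $\cD (L_Y )$ and
$L_Y \circ\Phi = L_X$ on $\cD (L_X )$.
\end{definition}

By (b) and scaling, in a Lip-normed operator system the set
\begin{equation}\label{E-compact}
\{ x\in\cD_t (L) : \| x \| \leq t \}
\end{equation}
is norm compact for every $t>0$.

\section{Matrix state spaces and matrix norms}\label{S-norms}

From now on $(X,L_X )$ and $(Y,L_Y )$ are Lip-normed operator systems. Let
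$\cM (L_X , L_Y )$ be the set of closed Lip-norms $L$ with domain
$\cD (L_X )\oplus\cD (L_Y )$ which {\em induce} $L_X$ and $L_Y$, in the sense
that
$$ L_X (x) = \inf_{y\in\cD (L_Y )} L(x,y) \qquad\text{and}\qquad
L_Y (y) = \inf_{x\in\cD (L_X )} L(x,y) . $$
Such an $L$ defines a metric $\rho_{L,n}$ on $UCP_n (X\oplus Y)$, which
contains $UCP_n (X)$ and $UCP_n (Y)$ via the coordinate projections. For
$\varphi\in UCP_n (X)$ and $\psi\in UCP_n (Y)$ it is given by
$$ \rho_{L,n} (\varphi ,\psi ) = \sup \{ \| \varphi (x) - \psi (y) \| :
(x,y)\in\cD_1 (L) \} . $$
We write $r_n (L)$ for the Hausdorff distance between $UCP_n (X)$ and
$UCP_n (Y)$ in this metric.

\begin{definition}[\cite{Kerr}]
The {\em $n$-distance} and the {\em complete distance} are
$$ \dist^n_s (X,Y) = \inf_L r_n (L) \qquad\text{and}\qquad
\dist_s (X,Y) = \inf_L \, \sup_{n\in\mathbb{N}} r_n (L) , $$
where $L$ ranges over $\cM (L_X , L_Y )$.
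\end{definition}

The following lemma is the only estimate needed to construct the isomorphism.

\begin{lemma}\label{L-norms}
Let $L\in\cM (L_X , L_Y )$, and suppose that $r_n (L) < r$ and $m\leq n$.
Then for all $a_1 ,\dots ,a_d \in (M_m )_\sa$ and
$(x_1 ,y_1 ),\dots ,(x_d ,y_d )\in\cD (L)$ we have
$$ \bigg| \, \Big\| \sum_j a_j \otimes x_j \Big\| -
\Big\| \sum_j a_j \otimes y_j \Big\| \, \bigg|
\leq r \sum_j \| a_j \| \, L(x_j , y_j ) . $$
\end{lemma}

\begin{proof}
Realize $X$ as an operator system on an infinite-dimensional Hilbert space
$H$. Put $w = \sum a_j \otimes x_j$, and let
$\xi = \sum_{i=1}^m e_i \otimes\xi_i$ be a unit vector in
$\mathbb{C}^m \otimes H$. Since $m\leq n$ there is an isometry
$V : \mathbb{C}^n \to H$ whose range contains $\xi_1 ,\dots ,\xi_m$. The map
$\varphi (x) = V^* xV$ lies in $UCP_n (X)$, so there is a
$\psi\in UCP_n (Y)$ with $\rho_{L,n} (\varphi ,\psi ) < r$. By homogeneity,
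$\| \varphi (x_j ) - \psi (y_j ) \| \leq rL(x_j ,y_j )$ for each $j$. As
$\xi$ is in the range of $1\otimes V$, we obtain
$$ | \langle w\xi ,\xi\rangle |
\leq \Big\| \sum_j a_j \otimes\varphi (x_j ) \Big\|
\leq \Big\| \sum_j a_j \otimes\psi (y_j ) \Big\|
+ r\sum_j \| a_j \| \, L(x_j ,y_j ) . $$
The first term on the right is at most $\| \sum a_j \otimes y_j \|$ because
$\id_m \otimes\psi$ is contractive. The supremum of the left side over $\xi$
is $\| w \|$ because $w$ is self-adjoint. This gives one of the two
inequalities, and the other follows by interchanging $X$ and $Y$.
\end{proof}

\section{Distance zero}\label{S-zero}

We begin with the easy implication, for which we use the same bridge
construction as \cite[Sect.\ 5]{GHDQMS} and \cite{Kerr}. We need the standard
fact that an $n$-positive map from an operator system into $M_n$ is
completely positive \cite[Thm.\ 6.1]{Pau}.

\begin{proposition}\label{P-easy}
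If $\Phi : X\to Y$ is a bi-Lip-isometric unital $n$-order isomorphism then
$\dist^n_s (X,Y) = 0$. If $\Phi$ is moreover a complete order isomorphism
then $\dist_s (X,Y) = 0$.
\end{proposition}

\begin{proof}
Note that $\Phi$ is isometric on $X_\sa$. For $\epsilon > 0$ define $L$ on
$\cD (L_X )\oplus\cD (L_Y )$ by
$$ L(x,y) = \max \big( L_X (x) , L_Y (y) ,
\epsilon^{-1} \| \Phi (x) - y \| \big) . $$
This semi-norm has kernel $\mathbb{R}(1,1)$ and closed unit ball. It
satisfies condition (b) of Proposition~\ref{P-Rieffel} because $L_X$ and
$L_Y$ do. It satisfies (a) because $L_X$ does and
$\| y - s1 \| \leq \| x - s1 \| + \epsilon$ for $(x,y)\in\cD_1 (L)$ and
$s\in\mathbb{R}$. It induces $L_X$ and $L_Y$ because
$L(x,\Phi (x)) = L_X (x) = L_Y (\Phi (x))$. Thus $L\in\cM (L_X ,L_Y )$.

By the fact quoted above, $\psi\mapsto\psi\circ\Phi$ is a bijection from
$UCP_n (Y)$ onto $UCP_n (X)$, and by the definition of $L$ we have
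$\rho_{L,n} (\psi\circ\Phi ,\psi )\leq\epsilon$. Hence
$r_n (L)\leq\epsilon$. Both assertions follow, since $\epsilon$ is arbitrary
and $L$ does not depend on $n$.
\end{proof}

\begin{theorem}[Kerr]\label{T-zero}
Let $(X,L_X )$ and $(Y,L_Y )$ be Lip-normed operator systems.
\begin{enumerate}
\item[(i)] For each $n\in\mathbb{N}$, the $n$-distance $\dist^n_s (X,Y)$
vanishes if and only if there is a bi-Lip-isometric unital $n$-order
isomorphism from $X$ onto $Y$.
\item[(ii)] The complete distance $\dist_s (X,Y)$ vanishes if and only if
there is a bi-Lip-isometric unital complete order isomorphism from $X$ onto
$Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Proposition~\ref{P-easy}, we assume that the distance is zero and
construct the isomorphism. In case (i) put $n_k = n$ and
$I = \{ 1,\dots ,n \}$, and in case (ii) put $n_k = k$ and $I = \mathbb{N}$.
In both cases there are $L_k \in\cM (L_X ,L_Y )$ with
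$r_{n_k} (L_k ) < 1/k$, and each $m\in I$ satisfies $m\leq n_k$ for all large
$k$.

Fix a free ultrafilter $\cU$ on $\mathbb{N}$. Let
$G\subset X_\sa \oplus Y_\sa$ be the set of norm limits along $\cU$ of
sequences $(x_k ,y_k )$ in $\cD (L_X )\oplus\cD (L_Y )$ such that
$\sup_k L_k (x_k ,y_k ) < \infty$. This is a real linear subspace containing
$(1,1)$. Applying Lemma~\ref{L-norms} to $L_k$ with $r = 1/k$ and passing to
the limit along $\cU$, we get
\begin{equation}\label{E-equal}
\Big\| \sum_j a_j \otimes x_j \Big\| = \Big\| \sum_j a_j \otimes y_j \Big\|
\end{equation}
for all $m\in I$ and all finite families $a_j \in (M_m )_\sa$ and
$(x_j ,y_j )\in G$. In particular $\| x \| = \| y \|$ for all $(x,y)\in G$.
As $G$ is a linear space, each coordinate of a point of $G$ therefore
determines the other.

Now let $x\in\cD (L_X )$. Since $L_k$ induces $L_X$ and $L_Y$, there are
$y_k \in\cD (L_Y )$ with
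$$ L_Y (y_k ) \leq L_k (x,y_k ) \leq L_X (x) + 1/k . $$
Lemma~\ref{L-norms} with $m=d=1$ gives
$\| y_k \| \leq \| x \| + L_X (x) + 1$. So the $y_k$ lie in a compact set of
the form \eqref{E-compact}, and they converge along $\cU$ to some $y$. Then
$(x,y)\in G$. For each $t > L_X (x)$ the closed set $\cD_t (L_Y )$ contains
all but finitely many $y_k$, and so $y\in\cD (L_Y )$ and
$L_Y (y)\leq L_X (x)$. By symmetry, for each $y\in\cD (L_Y )$ there is an
$x\in\cD (L_X )$ with $(x,y)\in G$ and $L_X (x)\leq L_Y (y)$. Hence the
relation $G$ defines a unital real linear bijection
$\Phi : \cD (L_X )\to\cD (L_Y )$ which preserves both the norm and the
Lip-norm.

Extend $\Phi$ by continuity to an isometry of $X_\sa$ onto $Y_\sa$, and then
to a complex linear bijection $X\to Y$. Let $m\in I$. Expanding in a
self-adjoint basis of $M_m$, we can write every self-adjoint element of
$M_m \otimes X$ as $\sum a_j \otimes x_j$ with $a_j$ and $x_j$ self-adjoint,
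and likewise for $Y$. So by \eqref{E-equal} and continuity,
$\id_m \otimes\Phi$ is a unital isometry of $(M_m \otimes X)_\sa$ onto
$(M_m \otimes Y)_\sa$. A self-adjoint element $w$ is positive if and only if
$\| t1 - w \| \leq t$ for some $t\geq 0$. Therefore $\id_m \otimes\Phi$ and
its inverse are positive for every $m\in I$, as required.
\end{proof}

As in \cite{Kerr}, the $C^*$-algebraic form of the theorem follows at once
from Choi's result that a unital $2$-order isomorphism between unital
$C^*$-algebras is a $^*$-isomorphism \cite{Ch}.

\begin{corollary}
For Lip-normed unital $C^*$-algebras $(A,L_A )$ and $(B,L_B )$ and any
$n\geq 2$, each of the conditions $\dist^n_s (A,B) = 0$ and
$\dist_s (A,B) = 0$ is equivalent to the existence of a bi-Lip-isometric
$^*$-isomorphism from $A$ onto $B$.
\end{corollary}

\end{document}
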